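\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pp}{pp}

\title[Districting Protocols with Fair and Compact Outcomes]{Partisan Districting Protocols\\ with Provably Fair and Compact Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give deterministic protocols by which two parties, with no neutral agent and no agreed election data, can divide a planar state with an arbitrarily mixed electorate into $n$ contiguous districts. In the first, each party secures the midpoint of its best and worst legal outcomes to within one seat, and the average compactness of the result is at most $O(1/\sqrt n)$ below that of the parties' own proposals. In the second, every district is compact and each party secures its midpoint to within $O(\sqrt n)$ seats. We prove that this tradeoff is optimal: in the worst case, lost seats and noncompact districts together number $\Omega(\sqrt n)$.
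\end{abstract}

\maketitle

\section{Introduction}

The same votes can elect very different delegations, depending on who draws the district lines. One remedy is to hand the lines to a neutral body, but the parties must then agree on who is neutral. Another is to have the parties draw the lines together, under rules that let each protect itself against the other.

Pegden, Procaccia and Yu \cite{PPY} took the second route with their I-cut-you-freeze protocol, and determined how many seats each party wins when any set of voters of the right size may form a district. They singled out two features of real states that this calculation omits. Districts are supposed to be contiguous and compact, and supporters of the two parties live side by side and cannot be sorted at will. The second feature has since been addressed by Benad\`e, Procaccia and Tucker-Foltz \cite{BPT}, in a model where districts have no shape. To our knowledge, no deterministic protocol has had a general guarantee of a fair share of seats together with a guarantee of compactness.

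In this paper we treat both features at once. Each party files a complete map, and the two maps are \emph{spliced}: almost every district of the outcome comes from one of them, and only a narrow seam is redrawn. Our main result is that the seam can be placed and redrawn at a total cost of at most one seat to each party, even when the parties disagree completely about how people will vote. We also determine the order of the cost when the districts of the seam must themselves be compact.

\section{Setting and results}

A \emph{polygon} is a bounded open subset of $\R^2$ that is a finite Boolean combination of half-planes. It need not be connected. A \emph{disc} is a polygon homeomorphic to the open unit disc. Its perimeter is the length of the walk around its boundary, so a slit counts twice. Partitions into polygons are always understood up to finitely many segments.

The state is a disc $X$ with a measurable population density $\phi:X\to[1/\Lambda,1]$. We write $\mu(S)=\int_S\phi$ and assume that $\mu(X)=n$ is an integer. A \emph{district} is a disc of population $1$, and a \emph{map} is a partition of $X$ into $n$ districts. The area of a district thus lies in $[1,\Lambda]$. Our main theorem depends on $\Lambda$ only through
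\[
h=1+\lfloor\log_2\Lambda\rfloor .
\]
We measure compactness by the Polsby--Popper score
\[
\pp(D)=\frac{4\pi\area(D)}{\per(D)^2}\in(0,1].
\]
The score $\pp(M)$ of a map is the average score of its districts. A district is \emph{$\gamma$-compact} if its score is at least $\gamma$, and a map is $\gamma$-compact if every one of its districts is.

Player $i$ has a \emph{forecast}, an arbitrary integrable function $f_i:X\to\R$, and expects to win the district $D$ if $f_i(D):=\int_Df_i>0$. The player's \emph{slate} $u_i(M)$ is the number of such districts in $M$. For example, $f_i$ may be the density of the player's supporters minus that of the opponent's. A player who counts only safe seats may instead take the density of supporters minus $0.55\,\phi$. We assume no relation between $f_1$ and $f_2$.

Finally, we fix any nonempty family $\Law$ of \emph{legal} maps. It may encode compactness, county lines, or any other requirement. Our benchmark is due to Landau and Su \cite{LS}.

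\begin{definition}
The \emph{geometric target} of Player $i$ is
\[
T_i=\frac12\Big(\sup_{M\in\Law}u_i(M)+\inf_{M\in\Law}u_i(M)\Big).
\]
\end{definition}

If voters can be sorted freely, $T_i$ is the proportional share of the seats, up to rounding \cite{LS,DGKO}. In general it adapts to geography, as a benchmark must: compact districts can be incompatible with standards such as proportionality or a small efficiency gap \cite{AM}. A player can \emph{secure} a slate if some strategy achieves at least that slate against every behavior of the opponent.

We first review earlier protocols and then state ours.

\subsection{Protocols with an independent agent}
In the protocol of Landau, Reid and Yershov \cite{LRY}, a neutral agent sweeps a dividing line across the state, and each player draws the districts on one side. Landau and Su \cite{LS} showed that one of the two assignments of sides meets a player's target, provided the target is computed only over maps that respect the line. De Silva, Gales, Kagy and Offner \cite{DGKO} proved that the outcome is within two seats of the true target when geometry is ignored. They also proved that it can be arbitrarily far from the target when districts must be compact.

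\subsection{Protocols analyzed without geometry}
Under I-cut-you-freeze, a minority with a share $\alpha$ of freely sortable voters wins about $2\alpha^2n$ seats \cite{PPY}, whereas its target is about $\alpha n$. Later games \cite{TF,MV,LA,LSKJ,PSD} have been studied mainly without geometry, or through special cases and simulations.

The closest result to ours is that of \cite{BPT}, from which we take the model of mixed populations with a separate forecast for each player. There the state is an interval, any finite union of intervals of the right population is a district, and a cut-and-choose argument gives each player $\lfloor T_i\rfloor$ seats. That argument rests on an explicit description of the best and worst maps, which is unavailable once shapes matter.

\subsection{I-forecast-you-splice}
Fix a tolerance $\eps>0$, as small as desired. A district $D'$ is a \emph{copy} of $D$ if $\area(D\triangle D')<\eps$ and $\pp(D')>\pp(D)-\eps$. In the next definition, $C$ is the absolute constant $C_2$ of Theorem \ref{t.splice}.

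\begin{definition}
Let $P$ and $Q$ be maps, and let $\gamma$ be the least score of a district in either. A map $R$ is a \emph{splice} of $P$ and $Q$ if
\[
\pp(R)\geq\frac{\pp(P)+\pp(Q)}2-C\sqrt{\frac hn}
\]
and all but at most $C\sqrt{hn/\gamma}$ districts of $R$ are copies of districts of $P$ or $Q$.
\end{definition}

\subsubsection*{I-forecast-you-splice:}
\begin{enumerate}
\item Player 1 files a legal map $P$ and a forecast.
\item Player 2 files a legal map $Q$ and draws the final map $R$. It must be a splice of $P$ and $Q$. Under the filed forecast, Player 1's slate in $R$ must be at least the average of Player 1's slates in $P$ and $Q$, rounded down.
\end{enumerate}

Nobody has to judge whether the filed forecast is accurate. It is not obvious, however, that Player 2 can comply while also protecting a slate based on a different forecast.

\begin{theorem}\label{t.main}
For every state, every $n$, every family $\Law$ and every pair of forecasts, Player 2 always has a valid move in I-forecast-you-splice. Player 1 can secure $\lfloor T_1\rfloor$ seats, and Player 2 can secure $\lceil T_2\rceil-1$ seats.
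\end{theorem}

Thus the outcome always has contiguous districts of exactly equal population. If legal maps have average score at least $\gamma$, its average score is at least $\gamma-C\sqrt{h/n}$. In the zero-sum setting of \cite{PPY} we have $f_2=-f_1$, and $T_1+T_2=n$ provided the extremes are attained without tied districts. Optimal play then leaves each party within one seat of its target, whichever party moves first.

If the law is a bound on the average score, with some room to spare, the outcome can be made to satisfy that very bound.

\begin{corollary}\label{c.legal}
Let $\Law=\{M:\pp(M)\geq\gamma\}$, and suppose some map has score at least $\gamma+\delta$, where $\delta>0$. Then there is a protocol whose outcome always lies in $\Law$ and in which each Player $i$ can secure $T_i-3-2C\sqrt{hn}/\delta$ seats.
\end{corollary}

\subsection{I-splice-you-choose}
The few new districts of a splice may be badly shaped. Our second protocol keeps every district compact, and it makes no mention of votes. It has two parameters, $\beta$ and $s$.

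\subsubsection*{I-splice-you-choose:}
\begin{enumerate}
\item Each player files a legal map.
\item Player 1 draws two $\beta$-compact maps which between them contain all but at most $s$ of the $2n$ filed districts, counted with multiplicity.
\item Player 2 chooses one of these two maps.
\end{enumerate}

Here the players may care about more than seats. As in \cite{LS}, an \emph{additive rating} gives each possible district a value, which we take in $[0,1]$, and gives a map the sum $u_i(M)$ of the values of its districts. Slates are a special case, and $T_i$ is defined as before.

\begin{theorem}\label{t.compact}
For all $\gamma>0$ and $\Lambda\geq1$ there are $\beta>0$ and $C'$ with the following property. If all legal maps are $\gamma$-compact and $s=C'\sqrt n$, then I-splice-you-choose can always be completed, and each Player $i$ can secure $T_i-s-1$ for any additive rating.
\end{theorem}

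One might hope to combine the seat guarantee of Theorem \ref{t.main} with the shape guarantee of Theorem \ref{t.compact}. This is impossible, however weak the required level of compactness.

\begin{theorem}\label{t.lower}
There is an absolute constant $\gamma_0>0$ such that the following holds for every $\beta\in(0,1]$ and infinitely many $n$. In a square state of uniform density, there are two forecasts and a family $\Law$ of $\gamma_0$-compact maps such that every map $R$, legal or not, satisfies
\[
\max_{i}\big(T_i-u_i(R)\big)+\#\{D\in R:\pp(D)<\beta\}\ \geq\ \frac{\sqrt{\beta n}}{80}.
\]
\end{theorem}

This bound applies to every deterministic protocol, since the two players' securing strategies can be played against each other. The order $\sqrt n$ is therefore optimal both for the number of new districts in Theorem \ref{t.main} and for the loss in Theorem \ref{t.compact}.

\section{Slates to within one seat}

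In this section we prove Theorem \ref{t.main} and Corollary \ref{c.legal}. We first lay the state out along a line so that a cut at any point damages few districts. We then make a bounded number of cuts, chosen so that the damage cancels exactly when the fragments are pooled. A small perturbation makes the pooled districts contiguous.

We use the following standard facts about polygons throughout.
\begin{itemize}
\item If polygons partition a connected polygon $W$, join two of them when they face each other across a segment inside $W$. This \emph{adjacency graph} is connected.
\item Gluing two disjoint discs along one open segment, across which they face each other, gives a disc whose perimeter is at most the sum of theirs.
\item The components of the intersection of two discs are discs, and their total perimeter is at most the sum of the two original perimeters.
\item Moving the boundary walk of a disc slightly inward gives a closed simple polygon inside it, with nearly the same area and perimeter.
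\end{itemize}

\subsection{Sweeping two maps}
Fix maps $P$ and $Q$, and let $P\sqcup Q$ be the family of their $2n$ districts. No point lies in more than two of them. Two districts \emph{touch} if their closures meet. Give each district the weight $w(D)=\sqrt{\pp(D)}\leq1$, and give a family the sum of the weights of its members. Since $\per(D)\geq2\diam(D)$,
\begin{equation}\label{e.w}
w(D)\leq\frac{\sqrt{\pi\area(D)}}{\diam(D)}.
\end{equation}

The next proof adapts the geometric separator argument of Smith and Wormald \cite{SW}; see also Har-Peled \cite{HP}. The weights allow us to assume nothing about shapes.

\begin{lemma}\label{l.sep}
Any family $\F\subseteq P\sqcup Q$ of $m$ districts can be partitioned into $\F_1,\Sep,\F_2$ so that $|\F_1|,|\F_2|\leq0.9m$, no member of $\F_1$ touches a member of $\F_2$, and $w(\Sep)\leq60\sqrt{hm}$.
\end{lemma}

\begin{proof}
If $m\leq10$, take $\Sep=\F$. Otherwise mark $m$ distinct points, one in each district. Take a smallest closed axis-parallel square containing at least $m/10$ marks. After a translation it is $K_r$ for some $r>0$, where $K_t=[-t,t]^2$. The square $K_{2r}$ is a union of nine squares smaller than $K_r$, so it contains fewer than $0.9m$ marks.

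Choose $t$ uniformly from $[r,2r]$. Let $\Sep$ consist of the districts whose closures meet $\partial K_t$, and let $\F_1$ and $\F_2$ consist of the remaining districts inside and outside $K_t$. Only the bound on $w(\Sep)$ needs proof, and only districts whose closures meet $K_{2r}$ can contribute to it.

Among these, the ones of diameter at most $r$ lie in $K_{3r}$, so their total area is at most $72r^2$. Each belongs to $\Sep$ with probability at most $\diam(D)/r$. By \eqref{e.w} and Cauchy--Schwarz, their expected contribution is at most
\[
\sum_D\frac{\sqrt{\pi\area(D)}}r\leq\sqrt{72\pi m}.
\]

Divide those of diameter greater than $r$ into $h$ classes, each with areas in a range $[a,2a)$. List the $m'$ members of a class by increasing diameter $d_1\leq d_2\leq\cdots$. The first $i$ lie in $K_{3d_i}$, so $ia\leq72d_i^2$. By \eqref{e.w}, the $i$th has weight at most $12\sqrt{\pi/i}$. The class therefore has weight at most $24\sqrt{\pi m'}$, and all classes together have weight at most $24\sqrt{\pi hm}$. Since $\sqrt{72\pi}+24\sqrt\pi<60$, some $t$ works.
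\end{proof}

We pass from separators to a path decomposition in the usual way \cite{Bod}.

\begin{lemma}\label{l.bags}
There is an absolute constant $C_0$ and a sequence of \emph{bags} $\B_1,\dots,\B_L\subseteq P\sqcup Q$ such that:
\begin{enumerate}
\item the bags containing any given district form a nonempty consecutive run;
\item any two touching districts share a bag;
\item $w(\B_j)\leq C_0\sqrt{hn}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build such a sequence for every subfamily $\F$, by induction on $m=|\F|$. The empty family gets one empty bag. Otherwise apply Lemma \ref{l.sep}, concatenate the sequences for $\F_1$ and $\F_2$, and add $\Sep$ to every bag. This preserves (1) and (2), and each bag has weight at most $60\sqrt{hm}\sum_{i\geq0}0.9^{i/2}$.
\end{proof}

\subsection{Restoring contiguity}
Joining scattered pieces by thin corridors is a folklore device. We need a version that keeps populations exact and does not spoil the pieces that are already discs.

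\begin{lemma}\label{l.corridor}
Let the polygons $D_1,\dots,D_n$ partition $X$, each with population $1$, and let $\rho>0$. There is a map $D_1',\dots,D_n'$ with $\area(D_i\triangle D_i')<\rho$ for all $i$, and with $\per(D_i')<\per(D_i)+\rho$ whenever $i<n$ and $D_i$ is a disc.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. We first show that for any $\delta>0$ there is a partition into discs $D_i^*$ that satisfies both bounds with $\delta$ in place of $\rho$, but may have the wrong populations.

For each $i<n$, choose finitely many disjoint closed simple polygons inside $D_i$ that cover nearly all of its area. If $D_i$ is a disc, choose just one, with nearly the same perimeter. The complement in $X$ of finitely many disjoint closed simple polygons is connected. Hence two polygons with the same index can be joined by an arbitrarily thin polygonal strip through this complement, and we again have disjoint closed simple polygons. Repeat until one remains for each $i<n$, and call its interior $D_i^*$. The rest of $X$ is connected and has $n-1$ holes. Slitting it along $n-1$ polygonal arcs gives a disc $D_n^*$.

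We now set up a correction of the populations that does not depend on $\delta$. Take a spanning tree of the adjacency graph of $D_1,\dots,D_n$. For each tree edge $e=ij$, choose a small square in $X$ that is split by one diagonal into a half in $D_i$ and a half in $D_j$. Make these squares disjoint. For $y\in[-\eta,\eta]^{n-1}$, define a homeomorphism $H_y$ of $X$ as follows. Outside the squares it is the identity. In the square of $e$ it moves the center by $y_e$ along the other diagonal, and it is affine on the four triangles around the center.

Fix $\eta>0$ so small that, for all $y$, the Jacobian of $H_y$ is at most $2$, each $\area(H_yD_i\triangle D_i)$ is less than $\rho/2$, and the Lipschitz constant of $H_y$ is less than $(\per(D_i)+\rho)/(\per(D_i)+\rho/2)$ for every disc $D_i$. Deleting $e$ splits the tree in two. Let $Y_e$ be the side that gains territory when $y_e>0$, and put
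\[
g_e(y)=\sum_{i\in Y_e}\big(\mu(H_yD_i)-1\big).
\]
Every other square moves population within one side of $e$. So $g_e$ depends only on $y_e$, and since $\phi>0$ it is negative at $y_e=-\eta$ and positive at $y_e=\eta$.

Define $g_e^*$ in the same way from the $D_i^*$. It is continuous, and $|g_e^*-g_e|\leq2n\delta$. For small enough $\delta<\rho/4$, it too is negative on the face $y_e=-\eta$ and positive on the face $y_e=\eta$. By the Poincar\'e--Miranda theorem \cite{Kulpa}, continuous functions with these signs on opposite faces of a cube have a common zero $y$. Put $D_i'=H_yD_i^*$. Both sides of every tree edge now have the correct total population, so every $D_i'$ has population $1$. The bounds on area and perimeter follow from the choice of $\eta$ and $\delta$.
\end{proof}

\subsection{The splicing theorem}
Stromquist and Woodall \cite{StW} proved that for any $m$ nonatomic probability measures on an interval and any $t\in[0,1]$, some union of at most $m$ intervals has measure $t$ in all of them. Applying this to positive and negative parts gives the following form.

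\begin{lemma}[\cite{StW}]\label{l.sw}
Given $m$ finite nonatomic signed measures on an interval $I$ and $t\in[0,1]$, there is a union $J$ of at most $2m$ intervals such that each of the measures $\nu$ satisfies $\nu(J)=t\,\nu(I)$.
\end{lemma}

Consider any number of forecasts $f_1,\dots,f_k$. The \emph{type} of a district $D$ is the set $\{i:f_i(D)>0\}$. Let $M_\tau$ denote the set of districts of type $\tau$ in the map $M$.

\begin{theorem}\label{t.splice}
For each $k$ there is a constant $C_k$ with the following property. Let $P$ and $Q$ be maps, let $t\in[0,1]$, and put $x_\tau=t|P_\tau|+(1-t)|Q_\tau|$. Then there is a map $R$ such that:
\begin{enumerate}
\item[(a)] $R$ contains disjoint families, one for each $\tau\subseteq[k]$, of $\lfloor x_\tau\rfloor$ districts whose types contain $\tau$;
\item[(b)] $\pp(R)\geq t\pp(P)+(1-t)\pp(Q)-C_k\sqrt{h/n}$;
\item[(c)] if $P$ and $Q$ are $\gamma$-compact, all but at most $C_k\sqrt{hn/\gamma}$ districts of $R$ are copies of districts of $P$ or $Q$.
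\end{enumerate}
If $k=2$ and $t=\frac12$, we may also require that
\begin{equation}\label{e.half}
u_1(R)\geq\Big\lfloor\frac{u_1(P)+u_1(Q)}2\Big\rfloor,\qquad u_2(R)\geq\frac{u_2(P)+u_2(Q)}2-1.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Laying out the state.} A \emph{cell} is a nonempty set $p\cap q$ with $p\in P$ and $q\in Q$. Assign each cell to a bag of Lemma \ref{l.bags} that contains both $p$ and $q$, and list the cells in the order of their bags. For a point $x$ in a cell $c$, let $\theta(x)\in[0,n]$ be the population of all earlier cells plus the population of the part of $c$ to the left of $x$. The cells thus correspond to consecutive closed subintervals of $[0,n]$. Under $\theta$, the preimage of a point is null, and the preimage of an interval is a polygon up to a null set.

Say that a district \emph{straddles} $z\in[0,n]$ if it contains points with $\theta<z$ and points with $\theta>z$. Let $c$ be a cell whose subinterval contains $z$. A district straddling $z$ contains a cell no later than $c$ and a cell no earlier than $c$. By Lemma \ref{l.bags}(1), it lies in the bag of $c$. So the districts straddling $z$ have total weight at most $C_0\sqrt{hn}$.

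\emph{Choosing the cuts.} For $M\in\{P,Q\}$, $\tau\subseteq[k]$ and $i\in[k]$, define signed measures on $X$ by
\begin{align*}
\mu_{M,\tau}(S)&=\sum_{D\in M_\tau}\mu(S\cap D),\\
\kappa_M(S)&=\sum_{D\in M}\pp(D)\,\mu(S\cap D),\\
\nu_{M,\tau,i}(S)&=\sum_{D\in M_\tau}\big(f_i(S\cap D)-\mu(S\cap D)f_i(D)\big).
\end{align*}
The last of these measures how unrepresentative $S$ is of the districts it cuts. A district that lies wholly inside or wholly outside $S$ contributes nothing to it, and in particular $\nu_{M,\tau,i}(X)=0$.

There are $m=2(2^k(k+1)+1)$ measures in all. Push them forward by $\theta$, apply Lemma \ref{l.sw}, and let $U_P$ and $U_Q$ be the polygons corresponding to $J$ and its complement. Each measure gives $U_P$ the fraction $t$ of its total and $U_Q$ the fraction $1-t$.

For $D\in M$, let $\widehat D=D\cap U_M$ and $\lambda_D=\mu(\widehat D)$. The $2n$ sets $\widehat D$ partition $X$. Call $D$ \emph{kept} if $\lambda_D=1$ and \emph{split} if $0<\lambda_D<1$. A split district straddles one of the at most $4m$ endpoints of $J$, so
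\begin{equation}\label{e.split}
\sum_{D\text{ split}}w(D)\leq4mC_0\sqrt{hn}.
\end{equation}

\emph{Pooling the fragments.} Let $Z_\tau$ be the union of the sets $\widehat D$ over the split districts of type $\tau$ in both maps. The measures $\mu_{M,\tau}$ give
\begin{equation}\label{e.count}
\#\{\text{kept districts of type }\tau\}+\mu(Z_\tau)=x_\tau .
\end{equation}
Moreover $\nu_{P,\tau,i}(U_P)=\nu_{Q,\tau,i}(U_Q)=0$, and only split districts contribute to these sums. Hence, if $Z_\tau$ is nonempty and $i\in\tau$,
\begin{equation}\label{e.pool}
f_i(Z_\tau)=\sum_{\substack{D\text{ split}\\ \text{of type }\tau}}\lambda_Df_i(D)>0 .
\end{equation}

Divide $Z_\tau$ into $\lfloor\mu(Z_\tau)\rfloor$ polygons of population $1$ and a \emph{remainder} of population less than $1$, so that each part has the same value of every $f_i$ per unit of population. This is possible by repeated use of Lemma \ref{l.sw}, applied to the projections of $\mu,f_1,\dots,f_k$ to the horizontal axis. By \eqref{e.pool}, every nonempty part has $f_i>0$ for all $i\in\tau$. The remainders have integer total population, and we regroup them into polygons of population $1$ using vertical cuts.

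Together with the kept districts, we now have a partition of $X$ into $n$ polygons of population $1$. It satisfies (a) by \eqref{e.count}. The number of its parts that are not kept districts is $\sum_{D\text{ split}}\lambda_D$. If $P$ and $Q$ are $\gamma$-compact, every weight is at least $\sqrt\gamma$, so this number is at most $4mC_0\sqrt{hn/\gamma}$ by \eqref{e.split}. In all cases $\pp(D)\leq w(D)$, so the measures $\kappa_M$ and \eqref{e.split} give
\begin{align*}
\sum_{D\text{ kept}}\pp(D)&\geq\sum_{D}\lambda_D\pp(D)-\sum_{D\text{ split}}w(D)\\
&\geq n\big(t\pp(P)+(1-t)\pp(Q)\big)-4mC_0\sqrt{hn}.
\end{align*}

If $k=2$ and $t=\frac12$, each $x_\tau$ is a multiple of $\frac12$, so each remainder has population $0$ or $\frac12$. If the remainders of types $\{1\}$ and $\{1,2\}$ are both nonempty, we group them together. Then at least $\lfloor x_{\{1\}}+x_{\{1,2\}}\rfloor$ parts have $f_1>0$. At least $\lfloor x_{\{2\}}\rfloor+\lfloor x_{\{1,2\}}\rfloor\geq x_{\{2\}}+x_{\{1,2\}}-1$ parts have $f_2>0$. These are the bounds in \eqref{e.half}.

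\emph{Making a map.} If every part is a kept district, we are done. Otherwise number the parts so that the last is not a kept district, and apply Lemma \ref{l.corridor}. The $f_i$ are integrable, so for small $\rho$ every positive integral stays positive. Also for small $\rho$, every kept district is replaced by a copy and loses less than $1/n$ in score. The theorem follows with $C_k=4mC_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Player 1 files the forecast $f_1$ and a legal map $P$ that maximizes $u_1$. Every legal $Q$ then satisfies $u_1(P)+u_1(Q)\geq2T_1$, so the rules force $u_1(R)\geq\lfloor T_1\rfloor$.

Whatever Player 1 files, Player 2 can file a legal map $Q$ that maximizes $u_2$, and apply Theorem \ref{t.splice} with $t=\frac12$ to the filed forecast and $f_2$. The resulting map is a valid move by (b), (c) and \eqref{e.half}. Its slate $u_2(R)$ is an integer that is at least $T_2-1$.
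\end{proof}

\begin{proof}[Proof of Corollary \ref{c.legal}]
Let $\eta=C\sqrt{h/n}$ and $t=2\eta/\delta$. We claim that for any legal $P,Q$ and any two forecasts, some legal map $R'$ satisfies
\begin{equation}\label{e.legal}
u_i(R')\geq\tfrac12\big(u_i(P)+u_i(Q)\big)-3-tn\qquad(i=1,2).
\end{equation}
This is trivial if $t>1$. Otherwise, let $R$ be a splice of $P$ and $Q$ satisfying \eqref{e.half}. Apply Theorem \ref{t.splice} to a map of score at least $\gamma+\delta$, with weight $t$, and to $R$, with weight $1-t$. The result $R'$ has score at least $t(\gamma+\delta)+(1-t)(\gamma-\eta)-\eta\geq\gamma$. By (a), $u_i(R')\geq(1-t)u_i(R)-2$, which gives \eqref{e.legal}.

Now change the protocol so that Player 2 must draw a legal map satisfying \eqref{e.legal} for the filed forecast. The strategies from the previous proof secure $T_i-3-tn$.
\end{proof}

\begin{remark}
Theorem \ref{t.splice} also covers $r>2$ parties under plurality rule, since beating all rivals means that $r-1$ forecasts are positive. Merging $r$ maps one at a time, with $t=\frac12,\frac13,\dots,\frac1r$, gives each party its average slate over those maps, up to a loss depending only on $r$. The average score falls by at most $O_r(\sqrt{h/n})$.
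\end{remark}

\section{Keeping every district compact}

In this section we prove Theorems \ref{t.compact} and \ref{t.lower}.

\subsection{The upper bound}
A \emph{gate} of a disc $W$ is a closed boundary segment near which $W$ coincides with an open half-plane.

\begin{lemma}\label{l.cut}
Let $g$ be a gate of a disc $W\subseteq X$, and let $0<b<\mu(W)$. Then $W$ can be partitioned into two discs, each of perimeter at most $2\per(W)+1$, one of which has population $b$ and has a closure that meets $\partial W$ exactly in $g$.
\end{lemma}

\begin{proof}
Follow the boundary of $W$, slightly inside it, from one end of $g$ around to the other. Together with $g$, this path bounds a simple polygon of population greater than $b$ and perimeter at most $\per(W)+1$. Triangulate this polygon by diagonals, and root the dual tree at the triangle with side $g$.

Collapse the triangles one at a time, always taking a leaf. To collapse a leaf, slide its free vertex to the midpoint of the side it shares with its parent, or to the midpoint of $g$ for the root. The polygon shrinks continuously to $g$, remains simple until the end, and never gains perimeter. At some moment its population is $b$. Its boundary outside $g$ is then a crosscut of $W$ of length at most $\per(W)+1$, which divides $W$ as required.
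\end{proof}

For the rest of this subsection $P$ and $Q$ are $\gamma$-compact maps, and \emph{bounded} means bounded in terms of $\gamma$ and $\Lambda$. Their districts have area at least $1$ and perimeter at most $\sqrt{4\pi\Lambda/\gamma}$. Comparing areas shows that the graph $G$ on $P\sqcup Q$ in which touching districts are adjacent has bounded degree.

\begin{lemma}\label{l.patch}
There is $\beta=\beta(\gamma,\Lambda)>0$ such that if $P'\subseteq P$ and $Q'\subseteq Q$ are at distance at least $4$ in $G$, then some $\beta$-compact map contains $P'\cup Q'$.
\end{lemma}

\begin{proof}
Let $K_P$ and $K_Q$ be the closures of $\bigcup P'$ and $\bigcup Q'$. They are disjoint. We must divide $\Omega=X\setminus(K_P\cup K_Q)$ into districts of bounded perimeter. This suffices because every district has area at least $1$.

\emph{Each component $\Omega_0$ of $\Omega$ has integer population.} It is enough to show this for each of the finitely many components $Y$ of $X\setminus\Omega_0$. Since $X$ and $\Omega_0$ are connected, so is $X\setminus Y$. A disc is unicoherent: whenever it is the union of two closed connected subsets, their intersection is connected. Thus the boundary of $Y$ in $X$ is connected. It lies in $\partial K_P\cup\partial K_Q$, and hence in just one of these sets, say $\partial K_P$. Districts of $P$ are connected and avoid $\partial K_P$, so each lies inside or outside $Y$. Therefore $\mu(Y)$ is an integer.

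\emph{Dividing $\Omega$ into blocks.} Call a district \emph{free} if it is contained in $\Omega$. The cells $p\cap q$ with $p\notin P'$ and $q\notin Q'$ partition $\Omega$. For such a cell, $p$ or $q$ is free. Otherwise $p$ would touch a member of $Q'$ and $q$ a member of $P'$, giving a path of length $3$ between the two families.

Let the \emph{seeds} be the free districts of $P$, together with those free districts of $Q$ that intersect no free district of $P$. The seeds are disjoint. Every cell of $\Omega$ outside the seeds lies in a free $q\in Q$ that intersects a seed from $P$.

For each such $q$, consider the components of the cells in $q$. These are discs with a connected adjacency graph, and at least one of them lies in a seed. Take a spanning forest whose roots are the components lying in seeds, and glue every other component to its parent along one segment inside $q$. In this way each seed grows into a disc, which we call a \emph{block}. The blocks partition $\Omega$. A block consists of its seed and pieces of cells from districts that touch the seed. So it has bounded perimeter, and its population is bounded and at least $1$.

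\emph{Balancing the blocks.} In each component of $\Omega$, take a rooted spanning tree of the adjacency graph of the blocks. Its degrees are bounded, since blocks have area at least $1$ and bounded diameter. For each tree edge choose a common gate of its two blocks, with all these gates disjoint.

For a block $W$, let $b_W\in[0,1)$ be the fractional part of the total population of its subtree. For the root, $b_W=0$ by the first step. Whenever $b_W>0$, use Lemma \ref{l.cut} to cut a disc of population $b_W$ from $W$, at the gate leading to its parent. The rest of $W$ is a disc that retains all the other gates. After making all these cuts, glue each removed piece to what is left of the parent block.

Each block $W$ has now become a disc of bounded perimeter, with population
\[
\mu(W)-b_W+\sum_{W'\text{ a child of }W}b_{W'} .
\]
This is a bounded positive integer. A bounded number of further applications of Lemma \ref{l.cut} divides the disc into districts of bounded perimeter.
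\end{proof}

The final step follows the idea of \cite{LRY,LS}: offer two complementary options, and sweep until the preference between them switches.

\begin{proof}[Proof of Theorem \ref{t.compact}]
Let $P$ and $Q$ be the filed maps. A player who files a legal map with rating within $1$ of the supremum ensures that $\frac12(u_i(P)+u_i(Q))\geq T_i-1$. So it is enough to show that each player can secure this average less $s$. Any valid pair $R,R'$ satisfies $u_2(R)+u_2(R')\geq u_2(P)+u_2(Q)-s$, so Player 2 need only choose the better map.

For Player 1, take the bags of Lemma \ref{l.bags} and add empty bags $\B_0$ and $\B_{L+1}$. Each bag has at most $C_0\sqrt{hn/\gamma}$ members. Let $\Sep_j$ consist of $\B_j$ and its neighbors in $G$. Then $|\Sep_j|\leq s=C'\sqrt n$ for a bounded $C'$. Divide the other districts into $\F_j^-$ and $\F_j^+$, according to whether their bags come before or after $\B_j$.

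Every path in $G$ from $\F_j^-$ to $\F_j^+$ meets $\B_j$, so these families are at distance at least $4$. Lemma \ref{l.patch} gives $\beta$-compact maps $R_j$ and $R_j'$ containing
\[
(P\cap\F_j^-)\cup(Q\cap\F_j^+)\qquad\text{and}\qquad(Q\cap\F_j^-)\cup(P\cap\F_j^+),
\]
respectively. For every $j$, this pair is a valid move.

Let $a_j$ and $a_j'$ be Player 1's total ratings of the two displayed families, and let $d_j=a_j-a_j'$. Then $a_j+a_j'\geq u_1(P)+u_1(Q)-s$, and $d_0=u_1(Q)-u_1(P)=-d_{L+1}$. A district outside $\Sep_j\cup\Sep_{j+1}$ is on the same side at steps $j$ and $j+1$, and any other district changes its contribution by at most $1$. So $|d_{j+1}-d_j|\leq2s$, and some $j$ has $|d_j|\leq s$. For this $j$, both $a_j$ and $a_j'$ are at least $\frac12(u_1(P)+u_1(Q))-s$. Ratings are nonnegative, so the same holds for $u_1(R_j)$ and $u_1(R_j')$.
\end{proof}

\subsection{The lower bound}
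We build a checkerboard of communities. Each can yield one extra seat to its party, but neighboring communities cannot both do so. Sharing the extra seats between the parties then forces a long frontier along which seats are wasted.

\begin{proof}[Proof of Theorem \ref{t.lower}]
\emph{The state.} Let $a$ be the least odd integer greater than $2\sqrt{\pi/\beta}+2$, so that $7\leq a\leq8/\sqrt\beta$. Let $N$ be any positive even integer. The state is a square of side $Na$ with $\phi=1$, so $n=N^2a^2$. Divide it into $a\times a$ plots, indexed by the vertices of the $N\times N$ grid graph, and color these vertices even and odd as on a checkerboard. The \emph{cross} of a plot is the union of its central row and central column of unit squares.

Give each grid edge a length $\ell_e\in\{\frac14,\frac12\}$ so that the lengths at every vertex sum to $1$. To do this, give length $\frac12$ to a perfect matching of each of the four boundary paths, and length $\frac14$ to all other edges. For an edge $e$ from an even vertex $v$ to an odd vertex $v'$, the \emph{joint} of $e$ is the $\ell_e\times1$ rectangle at the tip of the arm of the cross of $v$ that points toward $v'$.

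For even $v$, the \emph{community} of $v$ is its cross, and the \emph{core} is its cross with the joints removed. For odd $v$, the core is its cross, and the community is its cross together with the joints of its edges. In both cases the core has integer area $c_v\leq2a-1$, and the community has area $c_v+1$. Adjacent communities overlap in their joint. Distinct communities of the same color are at distance at least $a/2-1>\sqrt{\pi/\beta}$.

\emph{The legal maps and forecasts.} Let $P$ be the partition into unit squares. It subdivides every even community and every odd core. Let $Q$ agree with $P$ outside the crosses, but subdivide every even core and every odd community. To construct it, cut unit squares from each arm, starting at the tip. What remains at the center has integer area and is one of finitely many shapes, independent of $a$. Divide it using Lemma \ref{l.cut}. Both maps are then $\gamma_0$-compact for an absolute constant $\gamma_0$. Put $\Law=\{P,Q\}$.

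Let $V_1$ and $V_2$ be the sets of even and odd vertices, and let $\xi=1/(20a)$. Set $f_i=\xi$ on the communities of $V_i$, and $f_i=-1$ elsewhere. For each $v\in V_i$, Player $i$ wins $c_v+1$ districts inside the community in one legal map, and $c_v$ districts inside the core in the other. Hence
\begin{equation}\label{e.target}
T_i\geq\sum_{v\in V_i}c_v+\frac{N^2}4 .
\end{equation}

\emph{Extra seats.} Let $R$ be any map. A $\beta$-compact district has diameter at most $\sqrt{\pi/\beta}$. So if Player $i$ wins it, it meets exactly one community of $V_i$, and it has area greater than $1-\xi$ there. Since $(c_v+2)(1-\xi)>c_v+1$, at most $c_v+1$ such districts belong to $v$. Call $v$ \emph{full} if exactly $c_v+1$ do. In that case they cover the community except for an area of less than $\xi(c_v+1)\leq\frac1{10}$.

Adjacent vertices cannot both be full. Their joint has area at least $\frac14$, so a district belonging to one would overlap a district belonging to the other, and these would be the same district. That district would have area greater than $1-2\xi>\frac12$ in the joint, which is impossible.

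Let $z$ be the left side of the inequality in the theorem, and let $m=N/2$. The slate $u_i(R)$ is at most $\sum_{v\in V_i}c_v$, plus the number of full vertices in $V_i$, plus the number of districts that are not $\beta$-compact. By \eqref{e.target}, each color has at least $m^2-z$ full vertices.

\emph{The frontier.} Tile the grid with $m^2$ tiles of size $2\times2$. A tile has at most two full vertices. Call it \emph{saturated} if it has two, in which case they have the same color. Adjacent saturated tiles have the same color as well, since full vertices are never adjacent. There are at least $2m^2-2z$ full vertices, so at most $2z$ tiles are unsaturated.

Suppose that $z<m/5$. Then some column of tiles is entirely saturated, say with the even color. Every entirely saturated row meets this column and is therefore even too. So the full odd vertices lie in at most $2z$ rows of tiles, and $m^2-z\leq2z\cdot2m$. This gives $z\geq m/5$, a contradiction. We conclude that
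\[
z\geq\frac m5=\frac{\sqrt n}{10a}\geq\frac{\sqrt{\beta n}}{80}.\qedhere
\]
\end{proof}

\section{Limitations and further questions}

The seat and contiguity guarantees of Theorem \ref{t.main} hold for every $n$. They also do not require a player to find an optimal map, since \eqref{e.half} compares the outcome with whichever two maps were filed. Several gaps remain between these theorems and practice.

\begin{itemize}
\item \textbf{Constants.} Our compactness bounds are asymptotic, and the constants we prove are too large to be informative at the size of a congressional delegation. The new districts in Theorem \ref{t.main} may be held together by very thin corridors. Theorem \ref{t.lower} shows that some badly shaped districts are unavoidable in the worst case, but we do not know how many are needed for real states, whose census blocks are also indivisible.

\item \textbf{Legality of the outcome.} Our targets refer to an arbitrary law, but we prove that the outcome obeys the same law only in the setting of Corollary \ref{c.legal}. Some relaxation is needed in general, since $\Law$ might consist of two extreme maps. Can one take $\beta=\gamma$ in Theorem \ref{t.compact} when $\gamma$ is small? Our lower bound also uses a very restrictive law. Can the loss be $o(\sqrt n)$ when $\Law$ consists of all $\gamma$-compact maps?

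\item \textbf{Control of individual districts.} Most districts of a splice were drawn by one party alone, and we prove no analogue of the $B$-target property of \cite{PPY}, which lets either player disperse a chosen population among many districts. For large $B$, that property conflicts with keeping every district compact: at uniform density, a round region of population $1$ meets only $O(1/\beta)$ districts of a $\beta$-compact map. It would be interesting to find a protection against packing that is compatible with the guarantees proved here.
\end{itemize}

\end{document}
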